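# The Exact Law of the CGR-Tree and Its Distance to Independent Digital Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CGR-tree of a sequence is the digital search tree built from its reversed prefixes. Although these words overlap almost entirely, we show that the law of the tree is an explicit product of multinomial probabilities. For a Markovian sequence, we deduce the asymptotic total variation distance between any subtree of given size and its counterpart built from independent words. If the root of the subtree does not overlap itself and the sequence has length $n$, the two are indistinguishable below $n^{2/3}$ nodes and perfectly distinguishable above. The transition follows an error function with an explicit constant. The method also applies to suffix tries, where the threshold is smaller by a factor $(\ln n)^{1/3}$.

**Résumé.** Nous montrons que la loi de l'arbre CGR est un produit explicite de probabilités multinomiales. Pour une séquence markovienne, nous en déduisons la distance asymptotique en variation totale entre un sous-arbre et son analogue construit sur des mots indépendants. La méthode s'applique aussi aux tries des suffixes.

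## 1. Introduction

The Chaos Game Representation (CGR) of Jeffrey [13] draws a DNA sequence in the unit square so that each dyadic subsquare collects the occurrences of one word. Cénac, Chauvin, Ginouillac and Pouyanne [4] turned this picture into a tree. Given $U=U_1U_2\cdots$, insert the reversed prefixes
$$W(0)=\varnothing,\quad W(1)=U_1,\quad\dots,\quad W(n)=U_n\cdots U_1$$
in a digital search tree (DST): each word takes its shortest prefix that is not yet a node. The result is the *CGR-tree* $\mathcal T_n$. We regard it as a set of words, without insertion times. This is the "historyless representation" of [4], in which a subtree is the part of the picture lying in one subsquare. The same structure is used in text indexing under the name *position heap* [6].

It is proved in [4] that the shortest branch, the longest branch and the insertion depth of $\mathcal T_n$ behave at first order as if the inserted words were independent. This raises two questions. What replaces the multinomial splitting on which the analysis of independent words rests? And how much of the tree actually looks independent?

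We answer both. Let $N_w$ be the number of nodes of a tree $\tau$ that have $w$ as a prefix, and put $f_v(b)=N_{vb}-\sum_aN_{avb}$, where $a$ and $b$ are letters. *The number of sequences with CGR-tree $\tau$ is*
$$\prod_{v}\frac{\bigl(\sum_b f_v(b)\bigr)!}{\prod_b f_v(b)!}$$
*if all the $f_v(b)$ are nonnegative, and zero otherwise.* This gives the exact law of $\mathcal T_n$ and of its subtrees for Markovian sequences (Theorems 3.1 and 3.2). The subtrees obey an exact splitting rule, in which letters are drawn from urns without replacement.

Now consider the subtree rooted at a word $u$ when it has $m$ nodes. Let $\sigma$ be the size of the alphabet, and let $\beta(u)$ be the probability that two independent passages from one occurrence of $u$ to the next spell the same word. *Uniformly in $u$, the total variation distance between this subtree and its independent counterpart is*
$$\operatorname{erf}\Bigl(\tfrac14\sqrt{(\sigma-1)\,m\,\beta(u)}\Bigr)+o(1)$$
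(Theorem 4.1). When $m\beta(u)\to0$, every limit theorem for the shape of independent DSTs therefore transfers to the subtree. For typical words $u$, this happens once $|u|$ exceeds *one third* of the insertion depth found in [4]. For suffix tries, *the same formula holds with $m$ replaced by $m\ln m/h$*, where $h$ is the entropy rate (Theorem 5.1).

Digital trees of independent words are well understood. See Pittel [16] for first-order results, and [5, 12] for concentration and central limit theorems. Trees built from a single sequence are usually compared with them one parameter at a time. Jacquet and Szpankowski did so for the depth and the mean size of suffix tries [10, 11], and Gaither and Ward [7] showed that the variances of the profiles differ. The Chen–Stein method [2] gives total variation bounds, but its direct application requires overlapping occurrences to be rare. In our setting this stops at about $\sqrt n$ nodes.

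Counting sequences through Eulerian trails goes back to the BEST theorem [1] and to Whittle [17], whose formulas contain a determinant. Closest to Section 3 is the work of Kumagai, Hendrian, Yoshinaka and Shinohara [15]. They consider position heaps built in the opposite order [14], and recover the text from Eulerian cycles in a graph of tree edges and suffix links. Our encoding uses the same idea. With the order of [4], the last exit from each node is its suffix link, and no determinant remains. The likelihood arguments of Section 4 follow the classical Hellinger process approach [9]. To our knowledge, the product formula and the total variation limits are new.

Section 2 fixes the notation. Section 3 gives the law of the tree, Section 4 its distance to the independent model, and Section 5 treats suffix tries. The estimate on which the last two sections rest is proved in Appendix A.

## 2. Assumptions and notations

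The alphabet $\mathcal A$ has $\sigma\ge2$ letters. The sequence $U$ is a stationary Markov chain of order 1 with positive transition probabilities and entropy rate $h$. Since it is read backwards, we put
$$p(w)=\mathbb P(U_{|w|}\cdots U_1=w),\qquad q(a,b)=\frac{p(ab)}{p(a)},\qquad \eta=\min_{a,b}q(a,b).$$
Thus $q$ is the transition matrix of the reversed chain, and $\eta\le q(a,b)\le1-\eta$. Constants $c,C$ depend only on $q$, unless stated otherwise. We write $v\preceq w$ when $v$ is a prefix of $w$. A *tree* is a finite set of words closed under prefixes, and the inserted words are called *keys*.

Fix a word $u$. We allow $u=\varnothing$ only when $U$ is i.i.d. Put
$$\pi(v)=\frac{p(uv)}{p(u)},\qquad q_v(b)=\frac{\pi(vb)}{\pi(v)}.$$
We also write $\pi$ for the corresponding law on infinite words.

Let $\mathcal T(u,m)$ be the tree $\{v:uv\in\mathcal T_n\}$ at the first time $n$ when it has $m$ nodes. We always observe subtrees at a given size in this way; at time $n$, the size is about $np(u)$. Let $\mathcal T^*(u,m)$ be the DST of $m$ independent keys of law $\pi$. It is the same subtree when the $W(n)$ are replaced by independent words of law $p$. The symbols $\mathbb P^*,\mathbb E^*$ refer to independent keys.

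A *return word* is a nonempty word $r$ such that $ur$ ends with $u$, and no shorter nonempty prefix of $r$ has this property. Let $\mathcal R$ be the set of return words; for $u=\varnothing$ it is $\mathcal A$. No return word is a prefix of another. By recurrence and the Markov property,
$$\sum_{r\in\mathcal R}\pi(r)=1,\qquad \pi(rz)=\pi(r)\pi(z),\qquad q_{rz}=q_z .$$
A word is *linked* if it has the form $rz$ with $r\in\mathcal R$, and *free* otherwise. Let $x_1,x_2,\dots$ be independent return words of law $\pi$, and set
$$\xi_i=x_ix_{i+1}x_{i+2}\cdots .$$
Each $\xi_i$ has law $\pi$.

**Lemma 2.1.** *$\mathcal T(u,m)$ is distributed as the DST obtained by inserting $\xi_m,\xi_{m-1},\dots,\xi_1$ in this order.*

*Proof.* Let $t_1$ be the time at which $u$ becomes a node, and let $t_2<t_3<\cdots$ be the later times with $u\preceq W(t)$. Delete the prefix $u$ from each $W(t_j)$. What is left of $W(t_j)$ is a return word followed by what is left of $W(t_{j-1})$. By the strong Markov property, these return words are independent, and each equals $r$ with probability $p(ur)/p(u)$. The $j$-th key of the subtree reads at most $j-1$ letters, so it uses only these return words. Numbering them backwards gives the result. ∎

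The distances below depend on $u$ through
$$\beta=\beta(u)=\sum_{r\in\mathcal R}\pi(r)^2 .$$

**Lemma 2.2.** *Let $u\neq\varnothing$. The shortest return word $r_0$ is the suffix of $u$ whose length is the smallest period of $u$. Put $\rho=\pi(r_0)$. The return words of length $|r_0|+j$ have total probability at most $\rho/\eta$, and each satisfies*
$$\eta^{j+1}\rho\le\pi(r)\le(1-\eta)^j\rho/\eta .$$
*Consequently,*
$$\rho^2\le\beta\le\frac{\rho^2}{\eta^{3}},\qquad \sum_{|r|\ge|r_0|+J}\pi(r)^2\le\frac{(1-\eta)^J\rho^2}{\eta^3},\qquad\sum_{|r|\le K}\pi(r)\le \frac{K\rho}{\eta}.$$

*Proof.* Since $uu$ ends with $u$, we have $|r_0|\le|u|$, and the first assertion follows. If $r\in\mathcal R$, then $ur$ ends with $u$, so $r=yr_0$ for some word $y$. The products defining $\pi(r)$ and $\pi(y)\rho$ differ in a single transition. Hence $\eta\rho\,\pi(y)\le\pi(r)\le\rho\,\pi(y)/\eta$, which gives all the bounds. ∎

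Let $N_v$ be the number of keys that reach $v$, and $n_v=\sum_bN_{vb}$ the number that go beyond it. In a DST, $N_v$ is the number of nodes having $v$ as a prefix, and $n_v=(N_v-1)_+$. For an integer vector $f=(f(b))_{b\in\mathcal A}$, put
$$\langle f\rangle=\frac{(\sum_bf(b))!}{\prod_bf(b)!},\qquad M_v(f)=\langle f\rangle\prod_bq_v(b)^{f(b)} ,$$
both being zero if $f$ has a negative entry. With independent keys, the $n_v$ letters read at $v$ are independent of law $q_v$. Writing $N_{v\cdot}=(N_{vb})_b$, we therefore have
$$\mathbb P^*(\tau)=\prod_vM_v(N_{v\cdot}).\tag{1}$$

## 3. Law of the tree

For a tree $\tau$, define
$$f_v(b)=N_{vb}-\sum_{r\in\mathcal R}N_{rvb}.$$

**Theorem 3.1.** *For every tree $\tau$ with $m$ nodes,*
$$\mathbb P\bigl(\mathcal T(u,m)=\tau\bigr)=\prod_vM_v(f_v).\tag{2}$$

For the whole tree, compute $f_v$ with $\mathcal R=\mathcal A$. For $v\ne\varnothing$, let $q_v$ be the row of $q$ indexed by the last letter of $v$. Let $\mathcal G(\tau)$ be the set of pairs $(s,g)$ such that:

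- $s$ is a letter of the first level of $\tau$;
- $g$ is a rooted tree on these letters, with arrows $a\to g(a)$ pointing towards its root;
- each $b\in\mathcal A$ is the head of exactly $f_\varnothing(b)-\mathbf 1_{\{b=s\}}$ arrows.

**Theorem 3.2.** *Let $\tau$ have $n+1\ge2$ nodes.*

*(i) Exactly $\prod_v\langle f_v\rangle$ words of length $n$ have CGR-tree $\tau$.*

*(ii) For the Markov chain $U$,*
$$\mathbb P(\mathcal T_n=\tau)=\Bigl(\sum_{(s,g)\in\mathcal G(\tau)}p(s)\prod_{a\to g(a)}q(a,g(a))\Bigr)\prod_{v\neq\varnothing}M_v(f_v).$$

For instance, the binary tree $\{\varnothing,0,1,00\}$ has $f_\varnothing=(1,1)$ and $f_0=(1,0)$. It comes from exactly two sequences, $001$ and $100$.

The proofs rest on the following *urn scheme*. Start from $N_\varnothing=m$ and visit the words by increasing length. At $v$, draw $n_v=(N_v-1)_+$ letters as follows.

- If $v$ is free, draw them independently with law $q_v$.
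- If $v=rz$ is linked, draw them without replacement from what remains in urn $z$.

Let $N_{vb}$ be the number of $b$'s drawn, and create urn $v$ with $N_{vb}$ copies of each letter $b$.

**Lemma 3.3.** *The scheme never draws from an empty urn, and it produces $\tau$ with probability $\prod_vM_v(f_v)$.*

*Proof.* Consider the words $rz$ visited so far, including the current one. We claim that $\sum_rN_{rz}\le N_z$. For $z=\varnothing$, this holds because no return word is a prefix of another. For $z=z'b$, the left side counts copies of $b$ already taken from urn $z'$, which initially contained $N_z$ of them. The map $N\mapsto(N-1)_+$ is nondecreasing and superadditive, so $\sum_rn_{rz}\le n_z$. This proves the first assertion.

The successive samples from urn $z$ have the compositions $N_{rz\cdot}$ with probability
$$\frac{\langle f_z\rangle\prod_r\langle N_{rz\cdot}\rangle}{\langle N_{z\cdot}\rangle}=\frac{M_z(f_z)\prod_rM_{rz}(N_{rz\cdot})}{M_z(N_{z\cdot})},$$
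where we used $q_{rz}=q_z$. Multiply over all $z$, and by $M_v(N_{v\cdot})$ for every free $v$. Each factor $M_v(N_{v\cdot})$ then appears once in the numerator and once in the denominator. ∎

**Remark.** Theorem 3.1 thus says that $\mathcal T(u,m)$ is generated by the urn scheme. For an i.i.d. sequence this includes the whole tree.

*Proof of Theorem 3.1.* The scheme stops after at most $m$ levels, so both sides of (2) sum to 1. It is enough to prove the inequality $\le$.

Use Lemma 2.1, and let $w_i$ be the node taken by $\xi_i$. Put $z_1=\varnothing$. Put $z_{i+1}=z$ if $w_i=rz$ is linked, and $z_{i+1}=\varnothing$ if $w_i$ is free. Note that $w_m=\varnothing$ is free.

• *We have $z_{i+1}\preceq w_{i+1}$ for $i<m$.* We use downward induction on $i$. Let $w_i=rz$, so that $r=x_i$ and $z\preceq\xi_{i+1}$. If $z'$ is a proper prefix of $z$, then $rz'=w_j$ for some $i<j<m$. By induction $z'\preceq w_{j+1}$, so $z'$ is already a node when $\xi_{i+1}$ is inserted. Hence $\xi_{i+1}$ reaches $z$.

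• *At most $\prod_v\langle f_v\rangle$ lists $(w_1,\dots,w_m)$ give the tree $\tau$.* Say that key $i$ reads the *fresh* letter $b$ at $v$ if $z_i\preceq v$ and $vb\preceq w_i$. The *stack* of $v$ is the list of fresh letters read at $v$, by increasing $i$. Since $z_i\preceq w_i$ and $w_m$ is free, the number of $b$'s in this stack is
$$\#\{i:vb\preceq w_i\}-\#\{i:vb\preceq z_i\}=N_{vb}-\sum_rN_{rvb}=f_v(b).$$
So there are at most $\prod_v\langle f_v\rangle$ families of stacks.

The stacks and $\tau$ determine the list. Indeed, suppose $w_1,\dots,w_{i-1}$ are known, and start key $i$ at $z_i$. Among the keys that reach a node, the one that stops there has the largest index. Key $i$ therefore stops at $v$ exactly when $N_v-1$ of $w_1,\dots,w_{i-1}$ have $v$ as a prefix. Otherwise it follows the next unused letter in the stack of $v$.

• *Each list has probability at most $\prod_{v,b}q_v(b)^{f_v(b)}$.* The condition $w_i\preceq\xi_i$ forces $x_i=r$ if $w_i=rz_{i+1}$, and $w_i\preceq x_i$ if $w_i$ is free. These $m$ events are independent, and the $i$-th has probability at most $\pi(w_i)/\pi(z_{i+1})$. As $z_1=z_{m+1}=\varnothing$, the product of these bounds is
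$$\prod_i\frac{\pi(w_i)}{\pi(z_i)}=\prod_{v,b}q_v(b)^{f_v(b)}.$$

The last two points give the required inequality. ∎

*Proof of Theorem 3.2.* For (i), apply Theorem 3.1 to uniform i.i.d. letters with $u=\varnothing$ and $m=n+1$. Since $\sum_{v,b}f_v(b)=\sum_bN_b=n$, the right side of (2) is $\sigma^{-n}\prod_v\langle f_v\rangle$.

For (ii), write $W(n)=y_1\cdots y_n$ and keep the preceding notation. For $i\le n$ we have $|z_{i+1}|=|w_i|-1$, so each $y_j$ lies in exactly one stack. A letter in the stack of $v\neq\varnothing$ is preceded in $y$ by the last letter of $v$.

The stack of the root contains $s=y_1$. Its other entries are the letters $g(a)$ that follow the last occurrence of each letter $a\neq y_n$ present in $y$. Along an arrow $a\to g(a)$, the position of the last occurrence increases. So these arrows form a tree rooted at $y_n$, and $(s,g)\in\mathcal G(\tau)$.

The pair $(s,g)$ and the other stacks determine $y$, by the decoding above. By Prüfer's bijection, there are $(d-1)!/\prod_b c_b!$ rooted trees on $d$ labelled vertices in which vertex $b$ has $c_b$ children. Summing over $s$ gives $|\mathcal G(\tau)|=\langle f_\varnothing\rangle$. By (i), every choice of $(s,g)$ and of the other stacks therefore occurs exactly once. The corresponding word has probability
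$$p(s)\prod_{a\to g(a)}q(a,g(a))\prod_{v\neq\varnothing}\prod_bq_v(b)^{f_v(b)},$$
and (ii) follows by summation. ∎

## 4. Distance to independent words

We write $d_{TV}$ for the total variation distance between laws, and $\operatorname{erf}(x)=\frac2{\sqrt\pi}\int_0^xe^{-t^2}dt$.

**Theorem 4.1.** *As $m\to\infty$, uniformly over all nonempty words $u$,*
$$d_{TV}\bigl(\mathcal T(u,m),\mathcal T^*(u,m)\bigr)=\operatorname{erf}\Bigl(\tfrac14\sqrt{(\sigma-1)\,m\,\beta(u)}\Bigr)+o(1).$$

A word is *unbordered* if its smallest period is its length.

**Corollary 4.2.** *Let $u$ depend on $n$, and let $m=\lfloor np(u)\rfloor\to\infty$.*

*(i) If $u$ is unbordered, the distance tends to 0 if and only if $m/n^{2/3}\to0$. It tends to 1 if and only if $m/n^{2/3}\to\infty$.*

*(ii) Let $u$ be drawn with law $p$ among the words of length $\lfloor\alpha\ln n/h\rfloor$, where $0<\alpha<1$. The distance tends in probability to 0 if $\alpha>1/3$, and to 1 if $\alpha<1/3$.*

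*Proof.* In case (i), $r_0=u$ and $\rho\asymp p(u)$, so $m\beta\asymp m^3/n^2$. In case (ii), $u$ has period $d$ with probability at most $(1-\eta)^{|u|-d}$. Hence $|u|-|r_0|$ is tight, and so is $\ln(\rho/p(u))$. The ergodic theorem gives $p(u)=n^{-\alpha+o(1)}$ in probability, so $m\beta=n^{1-3\alpha+o(1)}$. ∎

**Remark.** Take four equally likely independent letters and an unbordered word $u$ of length $k\to\infty$. The return words are the words $yu$ where $y$ does not contain $u$, so $\beta\sim\frac43\,16^{-k}$. The distance in Corollary 4.2 is then $\operatorname{erf}\bigl(\frac12\sqrt{n/64^k}\bigr)+o(1)$. At the threshold, of the order of $\sqrt m$ keys begin with $r_0$ and overlap the next key. The agreement of the two models is therefore not due to an absence of overlaps.

We now write the likelihood ratio as a martingale. Under $\mathbb P^*$, visit the words in the order of the urn scheme, and reveal one at a time the $n_v$ letters read at $v$. A letter revealed at a linked word $rz$ is called a *draw from urn $z$*.

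Just before draw $t$, let $c_t(b)$ be $N_{zb}$ minus the number of $b$'s already drawn from urn $z$, and let $s_t=\sum_bc_t(b)$. If $b_t$ is the letter drawn, put
$$1+\varepsilon_t=\frac{c_t(b_t)}{s_t\,q_z(b_t)} .$$
We stop if this factor vanishes. Until then the history is a possible one for the urn scheme, so $s_t\ge1$ by Lemma 3.3. The product $L=\prod_t(1+\varepsilon_t)$ is the ratio of (2) to (1). Hence
$$d_{TV}\bigl(\mathcal T(u,m),\mathcal T^*(u,m)\bigr)=\mathbb E^*(1-L)_+ .\tag{3}$$

The $\varepsilon_t$ are martingale differences, with conditional variances
$$\gamma_t=\sum_b\frac{(c_t(b)-s_tq_z(b))^2}{s_t^2\,q_z(b)} .\tag{4}$$
They satisfy $0\le1+\varepsilon_t\le1/\eta$ and $\varepsilon_t^2\le\gamma_t/\eta$. Put $V=\sum_t\gamma_t$. The first draw from urn $z$ has $\gamma_t=\chi_z/n_z$, where
$$\chi_z=\sum_b\frac{(N_{zb}-n_zq_z(b))^2}{n_zq_z(b)} .$$

**Lemma 4.3.** *Consider a sequence of pairs $(u,m)$.*

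*(i) If $V\to\kappa<\infty$ and $\max_t\gamma_t\to0$ in probability, then $\mathbb E^*(1-L)_+\to\operatorname{erf}(\sqrt{\kappa/8})$.*

*(ii) If $\mathbb P^*(L>0,\,V\le A)\to0$ for every $A$, then $\mathbb E^*(1-L)_+\to1$.*

*Proof.* (i) The martingale central limit theorem [8, Corollary 3.1] states that $\sum\varepsilon_t$ converges in law to $\mathcal N(0,\kappa)$ if $V\to\kappa$ in probability and the conditional Lindeberg condition holds. That condition follows from $\varepsilon_t^2\le\gamma_t/\eta$.

The martingale $\sum(\varepsilon_t^2-\gamma_t)$ has increasing process at most $V\max\gamma_t/\eta$, so it tends to 0 in probability. Expanding the logarithm, $\ln L$ converges in law to $G\sim\mathcal N(-\kappa/2,\kappa)$. Finally, $\mathbb E(1-e^G)_+=\operatorname{erf}(\sqrt{\kappa/8})$.

(ii) Conditionally on the past,
$$\mathbb E^*\sqrt{1+\varepsilon_t}=1-\tfrac12\mathbb E^*\bigl(\sqrt{1+\varepsilon_t}-1\bigr)^2\le e^{-\eta\gamma_t/8}.$$
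By Fatou's lemma, $\mathbb E^*[\sqrt L\,e^{\eta V/8}]\le1$. Thus $L\to0$ in probability. ∎

**Proposition 4.4.** *If $m\to\infty$ and $m\beta$ is bounded, then $\max_t\gamma_t\to0$ and $V-(\sigma-1)m\beta/2\to0$ in $\mathbb P^*$-probability.*

The proof is in Appendix A. We also need an elementary bound. Let $B_v$ be the number of keys having $v$ as a prefix. Under $\mathbb P^*$ it is binomial with mean $\lambda_v=m\pi(v)$. Since $\mathbb E^*N_{vb}\ge q_v(b)(\mathbb E^*N_v-1)$, induction on $|v|$ gives
$$N_v\le B_v,\qquad\mathbb E^*(B_v-N_v)\le1/\eta .\tag{5}$$

*Proof of Theorem 4.1.* By passing to subsequences, we may assume that $m\beta$ has a limit in $[0,\infty]$. If the limit is finite, apply (3), Proposition 4.4 and Lemma 4.3(i).

Suppose it is infinite, so that $m\rho^2\to\infty$. Fix a large $A$. Let $Z$ be the set of words $z$ that are minimal, for the prefix order, with $\lambda_{r_0z}<A/\eta$. For large $m$, every $z\in Z$ has $\lambda_z\ge\lambda_{r_0z}\ge A$. Since $\sum_{z\in Z}\lambda_{r_0z}=m\rho$, we have $|Z|\ge\eta m\rho/A$.

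Call $z\in Z$ *good* if
$$n_{r_0z}\ge1,\qquad A/2\le n_z\le2\lambda_z,\qquad\chi_z\ge1/A .$$
By (5) and the inequalities of Chebyshev and Markov, the first two conditions fail with probability at most $C/A$. Given $n_z\ge A/2$, the inequality $\chi_z<1/A$ confines a binomial variable to an interval of length $2\sqrt{n_z/A}$. Its point probabilities are at most $C/\sqrt{n_z}$, so this event has probability at most $CA^{-1/2}$. By Markov's inequality, at least half of the words of $Z$ are good, with probability at least $1-CA^{-1/2}$.

On $\{L>0\}$, each good urn is used, and its first draw contributes $\chi_z/n_z\ge\eta\rho/(2A^2)$ to $V$. If half of $Z$ is good, then $V\ge\eta^2m\rho^2/(4A^3)$, which tends to infinity. Since $A$ is arbitrary, Lemma 4.3(ii) applies. ∎

## 5. Suffix tries

In a *trie*, each key is stored at its shortest prefix that is not a prefix of another key. Insert the successive suffixes of an infinite word of law $p$. Let $\mathcal S(u,m)$ be the subtree rooted at $u$ when it has $m\ge2$ leaves. By the strong Markov property, it is distributed as the trie of $\xi_1,\dots,\xi_m$. Let $\mathcal S^*(u,m)$ be the trie of $m$ independent keys of law $\pi$.

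**Theorem 5.1.** *As $m\to\infty$, uniformly over all nonempty words $u$,*
$$d_{TV}\bigl(\mathcal S(u,m),\mathcal S^*(u,m)\bigr)=\operatorname{erf}\Bigl(\tfrac14\sqrt{(\sigma-1)\,\beta(u)\,m\ln m/h}\Bigr)+o(1).$$

For unbordered $u$ and $m=\lfloor np(u)\rfloor$, the threshold is thus $m\asymp n^{2/3}(\ln n)^{-1/3}$.

In this section $N_v$ is the number of leaves having $v$ as a prefix, and $n_v=N_v\mathbf 1_{\{N_v\ge2\}}$. This rule is again nondecreasing and superadditive. Formula (1), Lemma 3.3, the definition of $L$ and Lemma 4.3 therefore carry over. The urn scheme need not stop, so we only use $\sum_\tau\prod_vM_v(f_v)\le1$. From now on,
$$K=\lceil4\eta^{-1}\ln m\rceil ,$$
so that $\pi(v)\le m^{-4}$ whenever $|v|\ge K$.

**Lemma 5.2.** $\displaystyle\sum_\tau\Bigl|\mathbb P(\mathcal S(u,m)=\tau)-\prod_vM_v(f_v)\Bigr|\le C(\rho\ln m+m^{-3}).$

*Proof.* Let $w_i$ be the leaf of $\xi_i$, and define $z_i$ as in Section 3. Let $E$ be the event that $w_m$ is free.

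On $E$ we again have $z_{i+1}\preceq w_{i+1}$. Indeed, let $w_i=rz$ and let $z'$ be a proper prefix of $z$. Then $rz'$ is a prefix of $\xi_i$ and of another key $\xi_j$. Both $w_i$ and $w_j$ are linked, so $i,j<m$. Hence $z'$ is a common prefix of $\xi_{i+1}$ and $\xi_{j+1}$, and $\xi_{i+1}$ goes beyond it.

The other two points in the proof of Theorem 3.1 are unchanged, except that a key now stops at $v$ when $N_v=1$. This gives
$$\mathbb P(\mathcal S(u,m)=\tau,\ E)\le\prod_vM_v(f_v).$$
The sum in the statement is therefore at most $2\mathbb P(E^c)$.

On $E^c$ we have $x_m\preceq w_m$. So either $|x_m|\le K$, or $\xi_m$ shares its first $K$ letters with some $\xi_j$, $j<m$. The first event has probability at most $K\rho/\eta$. The second forces $\xi_m$ to begin with the first $K$ letters of the periodic word $(x_j\cdots x_{m-1})^\infty$, which is independent of $\xi_m$. This has probability at most $m^{-4}$ for each $j$. ∎

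**Proposition 5.3.** *Suppose $m\to\infty$ and $m\beta$ is bounded. Put $\kappa_m=(\sigma-1)\beta m\ln m/(2h)$. If $\kappa_m$ is bounded, then $\max_t\gamma_t\to0$ and $V-\kappa_m\to0$ in $\mathbb P^*$-probability. If $\kappa_m\to\infty$, the hypothesis of Lemma 4.3(ii) holds.*

This is also proved in Appendix A.

*Proof of Theorem 5.1.* We argue along subsequences. If $m\beta$ is bounded, then $\rho\ln m\to0$. By Lemma 5.2 the distance is $\mathbb E^*(1-L)_++o(1)$, and we conclude by Proposition 5.3 and Lemma 4.3.

Suppose $m\beta\to\infty$, that is, $m\rho^2\to\infty$. Let $Z$ be the set of minimal words with $\lambda_z\le1$. Then $\lambda_z>\eta$ on $Z$, and $|Z|\ge m$. Let $X$ count the words $z\in Z$ such that $r_0z$ is an internal node and $z$ is not.

In $\mathcal S(u,m)$, if $r_0z$ is internal, then two of $\xi_2,\dots,\xi_{m+1}$ begin with $z$. So $z$ is internal unless $z\preceq\xi_{m+1}$. Hence $X\le1$.

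Now take independent keys. At most one $z\in Z$ is a prefix of $r_0z$, since such a word is a prefix of $r_0^\infty$. For the others, $\mathbb P^*(B_{r_0z}=2,\,B_z=0)\ge c\rho^2$. Thus $\mathbb E^*X\ge cm\rho^2$.

We use the Efron–Stein inequality [3, Theorem 3.1] in the form
$$\operatorname{Var}X\le\sum_i\mathbb E(X-X_i)^2,\tag{6}$$
where $X_i$ is computed without the $i$-th independent key. Deleting a key changes at most two of the indicators that make up $X$. The indicator of $z$ can change only if $r_0z$ is internal, and then for at most four keys. Hence
$$\operatorname{Var}^*X\le8\sum_{z\in Z}\lambda_{r_0z}^2\le8m\rho^2 .$$
So $\mathbb P^*(X\le1)\to0$, and the distance tends to 1. ∎

## Appendix A. Increasing process of the likelihood ratio

We prove Propositions 4.4 and 5.3 together. Keys are independent throughout, and we drop the stars. Constants may depend on the bound on $m\beta$. "With high probability" means with probability tending to 1.

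Here $\rho=O(m^{-1/2})$. By Lemma 2.2, $\theta=\sum_{|r|\le K}\pi(r)$ tends to 0 faster than any power of $1/K$. For both kinds of tree,
$$|n_v-B_v|\le|v|+1,\qquad n_v\le\min\bigl(B_v,\,B_v(B_v-1)\bigr).$$
In particular,
$$\mathbb E\,n_{rz}/\lambda_z\le\min\bigl(\pi(r),\,m\pi(r)^2\pi(z)\bigr).\tag{7}$$
With high probability no two keys share $K$ letters, so that $n_v=0$ for $|v|\ge K$.

Put $\Lambda=K^{10}$. Call $z$ *large* if $\lambda_z\ge\Lambda$, and *small* otherwise. Large words have length at most $K$, and there are at most $m$ of them. By (7),
$$\mathbb E\sum_{r}\sum_{z\text{ large}}n_{rz}/\lambda_z\le(K+1)m\beta=O(K).\tag{8}$$

### A.1. Draws from large urns

We keep revealing letters after a possible stop. By the inequalities of Bernstein and Hoeffding and a union bound, the following hold with high probability for all large $z$.

- $n_z=\lambda_z(1+O(K^{-4}))$.
- $|N_{zb}-n_zq_z(b)|\le C\sqrt{K\lambda_z}$ for every $b$, so that $\chi_z\le CK$.
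- Urn $z$ receives at most $2\theta\lambda_z+CK=O(K^{-9}\lambda_z)$ draws. Indeed, the number of keys that begin with some $rz$, $|r|\le K$, is binomial with mean $\theta\lambda_z$.
- For every $j$ and $b$, the number of $b$'s in the first $j$ draws from urn $z$ is within $C\sqrt{Kj}$ of $jq_z(b)$. Indeed, these draws are independent with law $q_z$.

On this event, large urns never run out of any letter. At each draw, $s_t=\lambda_z(1+O(K^{-4}))$ and
$$c_t(b)-s_tq_z(b)=N_{zb}-n_zq_z(b)+O\bigl(K^{-4}\sqrt{\lambda_z}\bigr).$$
By (4), $\gamma_t=(\chi_z+O(K^{-3}))/\lambda_z$, which tends to 0 uniformly. Let $V_1$ be the sum of the $\gamma_t$ over all draws from large urns. By (8),
$$V_1=\sum_r\sum_{z\text{ large}}\chi_z\,n_{rz}/\lambda_z+o_P(1).\tag{9}$$

### A.2. Averaging the $\chi_z$

Let $J=\lceil3\eta^{-1}\ln K\rceil$, and let $\mathcal R_0$ be the set of return words of length at most $\min(K,|r_0|+J)$. By Lemma 2.2,
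$$|\mathcal R_0|=K^{O(1)},\qquad\sum_{r\notin\mathcal R_0}\pi(r)^2=O(K^{-3}\beta+m^{-4}).\tag{10}$$
By (7) and $\chi_z\le CK$, the words $r\notin\mathcal R_0$ contribute $o_P(1)$ to (9). Put
$$a_z=\sum_{r\in\mathcal R_0}n_{rz}/\lambda_z,\qquad H=\sum_{z\text{ large}}a_z .$$

Let $\mathcal B$ be the set of prefixes and extensions of words of $\mathcal R_0$. There are $K^{O(1)}$ prefixes, and each has $\mathbb Ea_z\le\theta$ by (7). The large extensions satisfy $\sum\pi(z)\le(K+1)\theta$, so (7) gives $\sum\mathbb Ea_z=O(K\theta)$ for them. Therefore the words of $\mathcal B$ contribute $o_P(1)$, both to $H$ and to $\sum\chi_za_z$.

The set $\mathcal B$ is closed under prefixes. Condition on the letters read at its words, which fixes all the $a_z$. Visit the large words outside $\mathcal B$ by increasing length. The variables $(\chi_z-(\sigma-1))\mathbf 1_{\{n_z\ge1\}}$ are martingale differences with bounded variances. Their sum with weights $a_z$ has conditional variance at most $CH\max_za_z$. This is $O_P(K^{-8})$, by (8) and the bound on the number of draws. Hence
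$$V_1=(\sigma-1)H+o_P(1).$$

### A.3. Concentration of $H$

We claim that deleting key $i$ lowers the $n_v$ by at most 2 each, and only along a single branch. We also claim that, for fixed $v$, these decreases sum over $i$ to at most $(|v|+2)n_v$.

For a trie, both claims follow from $n_v=B_v\mathbf 1_{\{B_v\ge2\}}$.

For a DST, compare the constructions with and without key $i$. Just after this key is inserted, they differ by one leaf. Whenever a later key passes through that leaf, the difference moves to one of its children. So the final trees differ by one leaf, located at or below the node of key $i$. Thus $n_v$ decreases by at most 1. It decreases only if $n_v\ge1$ and key $i$ is stored at a prefix or an extension of $v$. There are at most $|v|+1+n_v$ such keys, which proves the claims.

Let $\delta_i$ be the decrease of $H$ when key $i$ is deleted. The words $rz$ involved in $H$ have length at most $2K$, and a branch meets at most $K+1$ of them. Hence
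$$\delta_i\le\frac{2(K+1)}{\Lambda},\qquad\sum_i\delta_i\le(2K+2)H.$$
By (6) and (8), $\operatorname{Var}H=O(K^3/\Lambda)\to0$. We conclude that
$$V_1=(\sigma-1)\,\mathbb EH+o_P(1).\tag{11}$$

### A.4. Proof of Proposition 4.4

We first show that small urns are not used. Let $Z$ be the set of minimal words with $\lambda_v\le m^{-1/4}$. For large $m$, a node with $\lambda_v\le m^{-1/3}$ lies at least five levels below some $v_0\in Z$, so $B_{v_0}\ge6$. The expected number of such nodes is therefore at most
$$\sum_{v_0\in Z}\mathbb E\bigl[B_{v_0}\mathbf 1_{\{B_{v_0}\ge6\}}\bigr]\le\sum_{v_0\in Z}\lambda_{v_0}^6\le m^{-1/4}.\tag{12}$$
If $z$ is small, then $\lambda_{rz}\le\Lambda\rho/\eta\le m^{-1/3}$. So with high probability there is no draw from a small urn. By A.1, it follows that with high probability there is no stop and $V=V_1$, and that $\max\gamma_t\to0$ in probability.

It remains to compute $\mathbb EH$. Let $\mathcal T^*_i$ be the tree of the first $i$ keys. Key $i+1$ goes beyond $v$ when it begins with $v$ and $v\in\mathcal T_i^*$. Thus
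$$\frac{\mathbb En_v}{\lambda_v}=\frac1m\sum_{i<m}\mathbb P(v\in\mathcal T_i^*).$$
Sum over $v=rz$, and apply (5) to each $\mathcal T_i^*$:
$$\sum_z\frac{\mathbb En_{rz}}{\lambda_z}=\frac{\pi(r)}m\sum_{i<m}\bigl(i\pi(r)+O(1)\bigr)=\frac{m\pi(r)^2}2+O(\pi(r)).$$
By (12), the small words $z$ contribute $o(1)$ in total. Summing over $\mathcal R_0$ and using (10), we get $\mathbb EH=m\beta/2+o(1)$. Now (11) completes the proof. ∎

### A.5. Proof of Proposition 5.3

• *Mean of $H$.* We show that
$$\mathbb EH=(1+o(1))\,\frac{\beta m\ln m}{2h}+o(1).\tag{13}$$
If $m\beta\le K^{-2}$, both sides are $o(1)$ by (8). Otherwise, Lemma 2.2 gives $\pi(r)=m^{-1/2+o(1)}$ uniformly on $\mathcal R_0$.

In a trie, $\mathbb En_v=\lambda_v\bigl(1-(1-\pi(v))^{m-1}\bigr)$. Hence
$$\Bigl|\mathbb En_v/\lambda_v^2-\mathbf 1_{\{\lambda_v<1\}}\Bigr|\le\min(\lambda_v,1/\lambda_v)+1/m .$$
Along a branch, $\lambda_v$ decreases geometrically, so these errors sum to $O(1)$ over any $K+1$ consecutive levels. Let $\zeta$ have law $\pi$, and let $\zeta^{(j)}$ be its prefix of length $j$. Then
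$$\sum_{z\text{ large}}\frac{\mathbb En_{rz}}{\lambda_z}=m\pi(r)^2\Bigl(\mathbb E\,\#\Bigl\{j:\frac\Lambda m\le\pi(\zeta^{(j)})<\frac1{m\pi(r)}\Bigr\}+O(1)\Bigr).$$
By the ergodic theorem, $-j^{-1}\ln\pi(\zeta^{(j)})\to h$ almost surely. The count above is at most $K+1$, so its mean is $(1+o(1))\ln m/(2h)$. This is uniform in $u$, because $\pi$ depends only on the last letter of $u$. With (10), this proves (13).

If $\kappa_m\to\infty$, then $V_1\to\infty$ in probability by (11) and (13). Since $V\ge V_1$ on $\{L>0\}$, the second assertion of the proposition follows.

• *Small urns.* Now let $\kappa_m$ be bounded. Urn $z$ receives three or more draws only if $B_{rz}\ge3$ for some $r$, or $B_{rz}\ge2$ for two different $r$. The expected number of small words of length at most $K$ for which this happens is at most
$$\sum_{z\text{ small},\,|z|\le K}\bigl(\lambda_z^3\beta\rho/\eta+\lambda_z^4\beta^2\bigr)\le(K+1)\,m\Lambda^3(\beta\rho/\eta+\beta^2)\to0 .$$
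So we may assume that each small urn receives at most two draws. By (4), those made up to the stop, if there is one, satisfy $\gamma_t\le CY_z$, where
$$Y_z=\frac{1+\sum_b(B_{zb}-q_z(b)B_z)^2}{(1+B_z)^2}.$$

Conditioning on $B_z$ gives $\mathbb EY_z\le\mathbb E(1+B_z)^{-1}\le C\min(1,1/\lambda_z)$. The same bound holds with $m-2$ keys, and adding two keys changes $Y_z$ by at most a constant factor. Summing over the pairs of keys that may begin with $rz$, we obtain
$$\mathbb E\bigl[\mathbf 1_{\{B_{rz}\ge2\}}Y_z\bigr]\le C\lambda_{rz}^2\min(1,1/\lambda_z)=Cm\pi(r)^2\,\pi(z)\min(\lambda_z,1).$$
Along any branch, the sum of $\min(\lambda_z,1)$ over small $z$ is $O(\ln\Lambda)$. The sum of the above expectations over $r$ and small $z$ is thus $O(m\beta\ln\Lambda)$. This tends to 0, because $m\beta\ln m$ is bounded.

Small urns therefore contribute $o_P(1)$ to $V$, and together with A.1 this gives $\max_t\gamma_t\to0$. A stop at draw $t$ requires $\gamma_t\ge\eta$, so with high probability there is none. Hence $V=V_1+o_P(1)=\kappa_m+o_P(1)$, by (11) and (13). ∎
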